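# Cosystolic expansion from vertex links: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaufman and Mass proved that a bounded-degree local spectral expander whose links are coboundary expanders over a group $G$ has a codimension-one skeleton that is a cosystolic expander over $G$. We give a short, elementary proof. Every small set of faces splits into nearly non-adjacent pieces, each lying in the star of one vertex. Some piece of a small cocycle is therefore almost a cocycle, and can be mostly removed inside one vertex link. The same argument treats abelian and non-abelian groups, needs no degree bound, and uses coboundary expansion only for the links of vertices.

## 1. Introduction

The standard definitions are recalled in Section 2. For non-abelian $G$, the coboundary of a $k$-cochain is defined only for $k\le 1$, and all statements are restricted accordingly.

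**Theorem 1.** For every $d\ge2$ and $0<\beta\le1$ there are $\lambda_0,\mu\in(0,\beta/3]$ with the following property. Let $G$ be any group. Let $X$ be a $d$-dimensional one-sided $\lambda$-local spectral expander, $\lambda\le\lambda_0$, whose vertex links are $\beta$-coboundary expanders over $G$. Then:

* **(a)** For $0\le k\le d-1$, every $h\in Z^k\setminus B^k$ has $\|h\|>\mu$.
* **(b)** For $0\le k\le d-2$, every $f\in C^k$ with $\|\delta f\|\le\mu$ has $\operatorname{dist}(f,Z^k)\le\frac3\beta\|\delta f\|$.

In particular, the $(d-1)$-skeleton of $X$ is a $(\mu,\mu)$-cosystolic expander over $G$.

The last sentence follows from (a) and (b), since $\mu\le\beta/3$ and all distances are at most $1$.

Theorem 1 contains both forms of the main theorem of Kaufman and Mass [KM21]. They assume that all proper links are coboundary expanders and that each vertex lies in at most $q$ top faces. They conclude that, for some $\lambda,\eta\in(0,1)$ depending on $d,q,G,\beta$, the skeleton is a cosystolic expander with parameters

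* $\big(\min\{\eta^{2^d-1},\,1/(qd^{d/2})\},\ \eta^{2^d-1}\big)$ if $G$ is abelian;
* $\big(\min\{\beta\eta/2,\,1/(2q)\},\ \beta\eta/2\big)$ if $G$ is arbitrary and $d=3$.

To recover these statements, take $\eta=\mu^{1/(2^d-1)}$ and $\eta=2\mu/\beta$ respectively. Section 5 also derives their $\delta_1$-expansion theorem and their correction theorem.

### Previous results

The criterion over $\mathbb F_2$ is due to Kaufman, Kazhdan and Lubotzky [KKL] in low dimension and to Evra and Kaufman [EK] in general. Kaufman and Mass extended it to other groups [KM18, KM21]. The proofs in [EK, KM21] follow chains of "fat" faces and apply coboundary expansion in links of every dimension. The non-abelian case of [KM21] needs a second argument, based on swap walks. First and Kaufman [FK] extended the fat-face method to sheaves on posets.

The simplest previous proof that I know is that of Dikstein and Dinur [DD], which builds on [KM22]. It works over every group, needs no degree bound, and gives the expansion constant
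$$\frac{\beta^{k+1}}{4\,(k+2)!}-e\lambda$$
in degree $k$. It first corrects a cochain until its coboundary is approximately locally minimal at faces of all dimensions. At each level it then applies coboundary expansion of the links, together with a spectral comparison between an auxiliary random walk and the down operators. Finally it combines the inequalities from all levels. The recent paper [KM25] merges the two approaches to obtain stronger small-set expansion.

### What is new

1. **The proof (Sections 3 and 4).** Its only induction on dimension is Lemma 2, a statement about sets whose proof uses just Markov's inequality and the expander mixing bound. Coboundary expansion is then applied in a single vertex link. The proof needs no local minimality, no localisation of cochains at higher faces, and no analysis of higher-order walks. The abelian and non-abelian cases differ only in the identities of Lemma 3.
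2. **A weaker hypothesis.** Only vertex links need to be coboundary expanders. For expansion in degree $k\le1$ this was known (see [OS, §2.3]). For $k\ge2$ it appears to be new.
3. **A spectral requirement linear in $\beta$.** The optional Section 6 shows that one may take
$$\lambda_0=\frac{\beta}{2d^2\,4^d\,(d+1)!},\qquad \mu=\lambda_0^{\,d}.$$
In the earlier criteria, $\lambda$ must be smaller than a power of $\beta$ whose exponent grows with $k$.

I do not improve the lower bounds of [DD] on the expansion constant, or those of [KM22] on the weight of non-trivial cocycles. Under their hypotheses, those bounds are larger than this $\mu$.

**Credit.** Heavy faces, and the use of mixing at light faces, come from [KKL, EK], as does correction at a vertex. The non-abelian identities in Lemma 3 are standard and are also used in [KM21]. Charging each correction to the progress it makes is as in [DD]. The plan of cutting a cocycle into local pieces and filling them separately resembles Wenger's proof of Gromov's filling inequality [W].

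## 2. Definitions

### Weights

Let $X$ be a finite pure $d$-dimensional simplicial complex. Write $X(j)$ for its faces with $j+1$ vertices, so $X(-1)=\{\emptyset\}$. A *facet* of a face is a subset obtained by deleting one vertex.

Fix a probability distribution of full support on $X(d)$; in [KM21] it is uniform. Let $(x_0,\dots,x_d)$ be a random top face, listed in uniformly random order. A random $j$-face is $\{x_0,\dots,x_j\}$, and the *weight* $\|S\|$ of $S\subseteq X(j)$ is its probability. As in [KM21], skeleta keep these weights.

The *link* $X_\rho=\{s\setminus\rho:\rho\subseteq s\in X\}$ carries the conditional distribution. For $S\subseteq X(j)$ put $S_\rho=\{s\setminus\rho:\rho\subseteq s\in S\}$. Objects in a link are always weighed in that link. By total probability and the symmetry of the $x_i$,
$$\|S\|=\mathbb E_\rho\|S_\rho\|,\qquad \|\{s\in S:v\in s\}\|=(j+1)\,\|v\|\,\|S_v\|. \tag{1}$$
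Here $\rho$ is a random face of any fixed dimension at most $j$, and $v$ is a fixed vertex. By a union bound, the $(j+1)$-faces having a facet in $S$ have weight at most $(j+2)\|S\|$.

### Spectral expansion

For $\lambda\ge0$, the complex $X$ is a *one-sided $\lambda$-local spectral expander* if, whenever $-1\le\dim\rho\le d-2$, the random walk on the weighted graph of $X_\rho$ has second largest eigenvalue at most $\lambda$. For a random oriented edge $(u,u')$ of $X_\rho$ and a real function $F$ on its vertices, this gives
$$\mathbb E[F(u)F(u')]\le(\mathbb EF)^2+\lambda\,\mathbb E[F^2]. \tag{2}$$

For $0\le m\le d-1$, a *random adjacent pair* of $m$-faces is
$$s=\rho\cup\{x_m\},\qquad s'=\rho\cup\{x_{m+1}\},\qquad\text{where }\rho=\{x_0,\dots,x_{m-1}\}.$$
Equivalently, $s$ and $s'$ are two distinct random facets of a random $(m+1)$-face. Let $A\subseteq X(m)$ and $\theta\ge0$. Applying (2) to the indicator of $A_\rho$ and averaging over $\rho$ gives
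$$\Pr\big[s,s'\in A\text{ and }\|A_\rho\|\le\theta\big]\le(\theta+\lambda)\|A\|. \tag{3}$$

### Cochains

For abelian $G$, the set $C^j$ consists of the antisymmetric $G$-valued functions on ordered $j$-faces, and
$$\delta f(v_0,\dots,v_{j+1})=\sum_i(-1)^if(v_0,\dots,\widehat{v_i},\dots,v_{j+1}).$$

For non-abelian $G$, the set $C^0$ consists of all $G$-valued functions on vertices. The set $C^1$ consists of the functions on ordered edges with $f(w,u)=f(u,w)^{-1}$. The coboundaries are
$$\delta f(u,w)=f(u)f(w)^{-1},\qquad \delta f(u,w,x)=f(u,w)f(w,x)f(x,u).$$
Reordering a triangle conjugates or inverts the last expression, so its triviality does not depend on the order.

In both cases $C^{-1}=G$, viewed as the functions on the empty face, and $\delta c$ is the constant function $c$. Put $B^j=\delta C^{j-1}$, and let $Z^j$ be the set of $j$-cochains with trivial coboundary.

The *support* of $f$ is the set of faces where $f$ is not the identity, and $\|f\|$ is its weight. The distance $\operatorname{dist}(f,g)$ is the weight of the set of faces where $f$ and $g$ differ. Weights take finitely many values, so all minima below are attained, even for infinite $G$.

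A complex $Y$ is a *$\beta$-coboundary expander* if
$$\|\delta g\|\ge\beta\operatorname{dist}(g,B^j(Y))\qquad\text{for all }g\in C^j(Y),\ 0\le j<\dim Y.$$
It is an *$(\varepsilon,\mu)$-cosystolic expander* if, in the same degrees, $\|\delta g\|\ge\varepsilon\operatorname{dist}(g,Z^j(Y))$ for all $g$, and every element of $Z^j(Y)\setminus B^j(Y)$ has weight at least $\mu$.

From now on, $X$ is a one-sided $\lambda$-local spectral expander.

## 3. Small sets split into stars

A *labelling* of $A\subseteq X(m)$ assigns to each face of $A$ one of its own vertices. A *conflict* is an $(m+1)$-face that has two facets in $A$ with different labels.

**Lemma 2.** For every $m\ge0$ and $0<\gamma\le1$ there is $\alpha=\alpha_m(\gamma)\in(0,\gamma/2]$ such that the following holds. If $m<d$ and $\lambda\le\alpha$, then every $A\subseteq X(m)$ with $\|A\|\le\alpha$ has a labelling whose conflicts have weight at most $\gamma\|A\|$.

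*Proof.* For $m=0$ take $\alpha=\gamma/2$. The conflicts are the edges inside $A$. By (3), they have weight at most $(\alpha+\lambda)\|A\|\le\gamma\|A\|$.

For $m\ge1$ put $\theta=\gamma/(m+2)^2$ and $\alpha=\theta\,\alpha_{m-1}(\theta^2)$. Let
$$H=\{\rho\in X(m-1):\|A_\rho\|>\theta\}.$$
By Markov's inequality, $\|H\|\le\|A\|/\theta\le\alpha_{m-1}(\theta^2)$. By induction, $H$ has a labelling whose set of conflicts $K'\subseteq X(m)$ satisfies
$$\|K'\|\le\theta^2\|H\|\le\theta\|A\|.$$

Let each $s\in A$ copy the label of any one of its facets in $H$. If it has no such facet, label it by any of its vertices.

Consider a conflict $s\cup s'$, where $s,s'\in A$ have different labels, and put $\rho=s\cap s'$.

* Suppose $\rho\in H$. One of $s,s'$ has a label different from that of $\rho$. It copied this label from another facet in $H$, so it lies in $K'$. Conflicts of this kind have weight at most $(m+2)\|K'\|\le(m+2)\theta\|A\|$.
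* Suppose $\rho\notin H$. An $(m+1)$-face has $\binom{m+2}2$ pairs of facets. So by (3), conflicts of this kind have weight at most $\binom{m+2}2(\theta+\lambda)\|A\|\le(m+2)(m+1)\theta\|A\|$.

The total is at most $(m+2)^2\theta\|A\|=\gamma\|A\|$. ∎

## 4. Proof of Theorem 1

Call $h$ *closed of degree $m$* if $h\in Z^m$, or if $G$ is non-abelian, $m=2$ and $h=\delta f$ for some $f\in C^1$. The next lemma describes how a closed cochain looks from a vertex, and how to change it there. It uses no expansion.

**Lemma 3.** Let $h$ be closed of degree $m$, $1\le m\le d-1$, with support $A$, and let $v$ be a vertex. The cochain $h_v\in C^{m-1}(X_v)$ defined below has these properties.

1. The support of $h_v$ is $A_v$, and the support of $\delta h_v$ is $A\cap X_v(m)$.
2. Each $\varphi\in C^{m-2}(X_v)$ gives a *move* from $h$ to a closed $h'$. The move changes only faces containing $v$, and
$$\|h'_v\|=\operatorname{dist}(h_v,\delta\varphi).$$
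The cochain $h'$ is a coboundary if and only if $h$ is. If $h$ is given as $\delta f$, then $h'=\delta f'$ with $\operatorname{dist}(f,f')=m\,\|v\|\,\|\varphi\|$.

*Proof.* *Abelian $G$.* Put $h_v(t)=h(v,t)$. For an ordered $m$-face $t$ of $X_v$ we have $0=\delta h(v,t)=h(t)-\delta h_v(t)$. Define $a\in C^{m-1}(X)$ by $a(v,r)=\varphi(r)$, with $a=0$ on faces not containing $v$. Put $h'=h+\delta a$ and $f'=f+a$. Then $h'_v=h_v-\delta\varphi$.

*Non-abelian $G$, $m=1$.* Put $h_v(u)=h(u,v)$. Then $\delta h_v(u,w)=h(u,v)h(v,w)=h(u,w)$. Let $a(v)=\varphi$, and let $a=1$ at all other vertices. Put $h'(x,y)=a(x)h(x,y)a(y)^{-1}$ and $f'=af$. Then $h'$ is a cocycle, $h=\delta f$ is equivalent to $h'=\delta f'$, and $h'_v(u)=h_v(u)\varphi^{-1}$.

*Non-abelian $G$, $m=2$.* Here $h=\delta f$. Put $h_v(u,w)=f(v,u)f(u,w)f(w,v)$. Then
$$\delta h_v(u,w,x)=f(v,u)\,h(u,w,x)\,f(v,u)^{-1}.$$
Put $f'(v,u)=\varphi(u)^{-1}f(v,u)$, keep $f'=f$ on edges not containing $v$, and let $h'=\delta f'$. Then $h'_v(u,w)=\varphi(u)^{-1}h_v(u,w)\varphi(w)$. This is trivial exactly when $h_v(u,w)=\delta\varphi(u,w)$.

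In each case, $f$ and $f'$ differ exactly on the faces $r\cup\{v\}$ with $r\in\operatorname{supp}\varphi$. So (1) gives their distance. ∎

Now assume the hypotheses of Theorem 1, with
$$\lambda_0=\mu=\min_{1\le m\le d-1}\ \alpha_m\!\Big(\frac{\beta}{2(m+1)}\Big)\le\frac\beta8 .$$

**Proposition 4.** Let $h$ be closed of degree $m$, $1\le m\le d-1$, with $0<\|h\|\le\mu$. Then some move gives $\|h'\|<\|h\|$. If $h=\delta f$, this move also satisfies
$$\operatorname{dist}(f,f')\le\tfrac3\beta\big(\|h\|-\|h'\|\big).$$

*Proof.* **Step 1: cut $h$ into pieces.** By Lemma 2, label $A=\operatorname{supp}h$ so that the set $K$ of conflicts satisfies
$$\|K\|\le\frac{\beta}{2(m+1)}\|A\|. \tag{4}$$
For each vertex $v$, define $g_v\in C^{m-1}(X_v)$ to equal $h_v$ on the faces $r$ such that $r\cup\{v\}$ lies in $A$ and has label $v$. Elsewhere, $g_v$ is trivial. Each face of $A$ has exactly one label, so (1) gives
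$$\|A\|=(m+1)\,\mathbb E_v\|g_v\|.$$

**Step 2: some piece is almost a cocycle.** We claim that $\operatorname{supp}\delta g_v\subseteq K_v$. Let $t\in X_v(m)$, and suppose that $t\cup\{v\}$ is not a conflict. Then either none or all of its facets in $A$ have label $v$.

* If none do, then $g_v$ is trivial on every facet of $t$. So $\delta g_v(t)$ is trivial.
* If all do, then $g_v=h_v$ on every facet of $t$. Also $t\notin A$, because $t$ does not contain $v$ and so cannot have label $v$. By Lemma 3(1), $\delta g_v(t)=\delta h_v(t)$ is trivial.

This proves the claim. Therefore
$$\mathbb E_v\|\delta g_v\|\le\mathbb E_v\|K_v\|=\|K\|\le\tfrac\beta2\,\mathbb E_v\|g_v\|.$$
Vertices with trivial $g_v$ contribute zero to the first and last expressions, and $A\neq\emptyset$. So we can fix $v$ with $\|g_v\|>0$ and $\|\delta g_v\|\le\frac\beta2\|g_v\|$.

**Step 3: remove that piece.** By coboundary expansion of $X_v$, some $b\in B^{m-1}(X_v)$ satisfies $\operatorname{dist}(g_v,b)\le\frac12\|g_v\|$. In particular, $\|b\|\le\frac32\|g_v\|$.

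We can write $b=\delta\varphi$ with $\|\varphi\|\le\|b\|/\beta$. For $m=1$ this holds because $\|\varphi\|=\|b\|$. For $m\ge2$, write $b=\delta\psi$. Coboundary expansion of $X_v$ gives $c\in B^{m-2}(X_v)$ with $\operatorname{dist}(\psi,c)\le\|b\|/\beta$, and we take $\varphi=\psi-c$. In the non-abelian case $c$ is a constant, and we take $\varphi=\psi c^{-1}$.

Apply the move given by $v$ and $\varphi$. Since $\operatorname{dist}(h_v,g_v)=\|h_v\|-\|g_v\|$, the triangle inequality gives
$$\|h'_v\|=\operatorname{dist}(h_v,b)\le\|h_v\|-\tfrac12\|g_v\|.$$
By (1) and Lemma 3(2),
$$\|h\|-\|h'\|\ge\frac{m+1}2\,\|v\|\,\|g_v\|>0,\qquad \operatorname{dist}(f,f')\le\frac{3m}{2\beta}\,\|v\|\,\|g_v\|.$$
Both assertions follow. ∎

**Proof of Theorem 1.** (a) The graph of $X$ is connected because $\lambda<1$, so $Z^0=B^0$. For $k\ge1$, suppose $Z^k\ne B^k$, and take $h\in Z^k\setminus B^k$ of least weight. If $\|h\|\le\mu$, Proposition 4 gives a lighter element of $Z^k\setminus B^k$, a contradiction.

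(b) Apply Proposition 4 repeatedly, starting from $h=\delta f$. The weight strictly decreases and takes finitely many values, so we reach some $f^*\in Z^k$. The distance bounds telescope to $\operatorname{dist}(f,f^*)\le\frac3\beta\|\delta f\|$. ∎

This completes the proof of the main theorem. The remaining two sections are supplements.

## 5. The other two main results of [KM21]

### Unique-neighbor-like expansion

Let $A\subseteq X(m)$ with $0\le m<d$. Let $\delta_1(A)$ be the set of $(m+1)$-faces with exactly one facet in $A$. In the notation of (3), $A$ is *$(\eta,\varepsilon)$-non-local* if
$$\Pr[s\in A\text{ and }\|A_\rho\|>\eta]\le\varepsilon\|A\|.$$
Kaufman and Mass prove that such a set satisfies
$$\|\delta_1(A)\|\ge\Big(1-\tbinom{m+2}2(\lambda+\eta+2\varepsilon)\Big)\|A\|. \tag{5}$$

To see this, let $N$ be the number of facets in $A$ of a random $(m+1)$-face. Then $\mathbb EN=(m+2)\|A\|$. By (3) and non-locality,
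$$\mathbb E[N(N-1)]=(m+2)(m+1)\Pr[s,s'\in A]\le(m+2)(m+1)(\lambda+\eta+\varepsilon)\|A\|.$$
Since $\mathbf 1[N=1]\ge N-N(N-1)$, we obtain
$$\|\delta_1(A)\|\ge(m+2)\big(1-(m+1)(\lambda+\eta+\varepsilon)\big)\|A\|.$$
The right side is at least twice that of (5). As $\|\delta_1(A)\|\ge0$, this proves (5). Essentially the same sharper bound appears in [KM22].

### The correction algorithm

The proof of Theorem 1(b) turns $f$ into $f^*$ with $\delta f^*$ trivial, and hence non-local. It also meets the degree-dependent distance bounds stated in [KM21].

Indeed, suppose the distribution on $X(d)$ is uniform and each vertex lies in at most $q$ top faces. Weights of sets of $(k+1)$-faces are multiples of $1/\big(\binom{d+1}{k+2}|X(d)|\big)$, so each move lowers $\|\delta f\|$ by at least this amount. By (1), each move changes $f$ on weight at most $(k+1)q/\big((d+1)|X(d)|\big)$. Hence
$$\operatorname{dist}(f,f^*)\le\frac{k+1}{k+2}\binom d{k+1}\,q\,\|\delta f\|.$$
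This is at most their bound $q\binom d{k+1}\|\delta f\|$. For $d=3$ and $k=1$, it equals their non-abelian bound $2q\|\delta f\|$.

For fixed $d,q,\beta$ and a fixed finite $G$, the procedure runs in polynomial time. It makes $O(|X(d)|)$ moves, each requiring the labelling of Lemma 2 and a search in one link of bounded size.

## 6. Sharper constants

The constants in Lemma 2 decay doubly exponentially in $m$. A weighted version of the same induction avoids this. The main change is that each face copies the label of its *heaviest* facet.

**Lemma 5.** Let $(u,u')$ be a random oriented edge of a link satisfying (2). For every vertex set $U$ and every function $w\ge0$ on the vertices,
$$\mathbb E\big[\min(w(u),w(u'))\,\mathbf 1[u\in U\text{ or }u'\in U]\big]\le4(\|U\|+\lambda)\,\mathbb Ew.$$

*Proof.* By integrating over the level sets of $w$, we may assume $w=\mathbf 1_W$. Replacing $U$ by $U\cap W$, we may assume $\emptyset\ne U\subseteq W$.

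Put $a=\|U\|$, $b=\|W\|$ and $F=\mathbf 1_U/a+\mathbf 1_W/b$. Then $\mathbb EF=2$ and $\mathbb E[F^2]=1/a+3/b\le4/a$. Every edge counted on the left has $F(u)F(u')\ge1/(ab)$. By (2), the left side is at most $ab(4+4\lambda/a)=4(a+\lambda)b$. ∎

For $w:X(m)\to[0,\infty)$ and a labelling $\pi$ of all of $X(m)$, define
$$Q(w,\pi)=\mathbb E\big[\min(w(s),w(s'))\,\mathbf 1[\pi(s)\ne\pi(s')]\big],$$
where $(s,s')$ is a random adjacent pair. Let $c_m=8\cdot4^m(m+1)!$.

**Lemma 6.** Let $0\le m<d$, $\theta>0$ and $\lambda\le\theta$. If $\|\operatorname{supp}w\|\le\theta^{m+1}$, then some labelling $\pi$ satisfies $Q(w,\pi)\le c_m\theta\,\mathbb Ew$.

*Proof.* Put $A=\operatorname{supp}w$. For $m=0$, apply Lemma 5 with $U=A$.

For $m\ge1$, let $H=\{\rho\in X(m-1):\|A_\rho\|>\theta\}$. By Markov's inequality, $\|H\|\le\theta^m$. Put $\bar w(\rho)=\mathbb E[w(s)\mid\rho]$ and $w'=\bar w\,\mathbf 1_H$, so that $\mathbb Ew'\le\mathbb E\bar w=\mathbb Ew$. By induction, some labelling $\pi'$ of $X(m-1)$ has
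$$Q(w',\pi')\le c_{m-1}\theta\,\mathbb Ew.$$
Define $\pi$ by letting each $m$-face copy the label of one of its facets on which $w'$ is largest.

For each $\rho$, let $U_\rho=\{u\in A_\rho:\pi(\rho\cup\{u\})\ne\pi'(\rho)\}$. A pair $\rho\cup\{u\},\ \rho\cup\{u'\}$ contributes to $Q(w,\pi)$ only if $u$ or $u'$ lies in $U_\rho$. Also $\|U_\rho\|\le\theta$ whenever $\rho\notin H$. Lemma 5 therefore gives
$$Q(w,\pi)\le4\,\mathbb E_\rho\big[(\|U_\rho\|+\lambda)\,\bar w(\rho)\big]\le8\theta\,\mathbb Ew+4\,\mathbb E\big[w'(\rho)\,\mathbf 1[\pi(s)\ne\pi'(\rho)]\big].$$

To bound the last expectation, choose $\rho'$ uniformly among the $m$ facets of $s$ other than $\rho$. Then $(\rho,\rho')$ is a random adjacent pair of $(m-1)$-faces. If $\pi(s)\ne\pi'(\rho)$, then with probability $1/m$ the facet $\rho'$ is the one that $s$ copied. In that event, $\pi'(\rho')\ne\pi'(\rho)$ and $\min(w'(\rho),w'(\rho'))=w'(\rho)$. So the last expectation is at most $m\,Q(w',\pi')$, and
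$$Q(w,\pi)\le(8+4m\,c_{m-1})\,\theta\,\mathbb Ew\le c_m\theta\,\mathbb Ew.\qquad∎$$

**Corollary 7.** Theorem 1 holds with $\lambda_0=\beta/\big(2d^2\,4^d\,(d+1)!\big)$ and $\mu=\lambda_0^{\,d}$.

*Proof.* Section 4 used Lemma 2 only to obtain (4). Let $m\le d-1$ and $\|A\|\le\mu$. Apply Lemma 6 with $w=\mathbf 1_A$ and $\theta=\lambda_0$, and restrict $\pi$ to $A$. Its set of conflicts $K$ satisfies
$$\|K\|\le\binom{m+2}2Q(\mathbf 1_A,\pi)\le(m+1)\,4^{m+1}(m+2)!\,\lambda_0\|A\|\le\frac{\beta}{2d}\|A\|.$$
This implies (4). ∎

For comparison, the abelian proof in [KM21] takes $\lambda=\eta^{2^{d-1}}$ and $\mu=\eta^{2^d-1}$, where
$$\eta=\frac{\beta^{d-1}}{2^{d+1}(d+1)^2((d+1)!)^2}\le\lambda_0.$$
Corollary 7 improves both values. The expansion constants inside their non-abelian proof have a better dependence on $\beta$ than ours, but they deteriorate with $|G|$ and $q$, while ours do not.
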